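\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}[theorem]{Step}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Sca}{Sca}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title{Coexistency preservers on effect algebras\\ without continuity or bijectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
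\maketitle

\begin{abstract}
Let $H$ be a complex Hilbert space with $2\le\dim H<\infty$, and let $\phi$ be an arbitrary map on the effect algebra $E(H)$ that preserves coexistency in both directions. We show that there is a unitary or antiunitary operator $U$ such that $\phi(A)$ equals $UAU^*$ or $I-UAU^*$ for every nonscalar effect $A$. This removes the continuity assumption from a theorem of Mori and \v Semrl. The map need only be defined on a dense, possibly countable, subset of $E(H)$; the conclusion then holds for the nonscalar effects in this subset whose spectrum does not contain both $0$ and $1$. Examples show that the remaining restrictions are needed.
\end{abstract}

\section{Introduction and statement of the main result}

In Ludwig's approach to quantum mechanics \cite{Lud}, a yes--no measurement of limited accuracy is described by an effect, a self-adjoint operator $A$ on a complex Hilbert space $H$ with $0\le A\le I$. Some pairs of such measurements can be carried out by a single device, and the corresponding effects are called coexistent. This paper asks how much of the structure of the set of effects is determined by this relation alone.

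We write $E(H)$ for the set of effects, $\Sca(H)=\{tI:0\le t\le1\}$ for the scalar effects, and $A^\perp=I-A$ for the orthocomplement of $A$. Formally, $A,B\in E(H)$ are \emph{coexistent}, written $A\sim B$, if
$$
A=E+G,\qquad B=F+G,\qquad E+F+G\le I
$$
for some $E,F,G\in E(H)$. Explicit criteria are already complicated for $\dim H=2$ \cite{BuS}; in general the question is a semidefinite program \cite{WPF}. A map $\phi$ from a set $\cD\subset E(H)$ into an effect algebra \emph{preserves coexistency} if
\begin{equation}\label{pres}
A\sim B\iff\phi(A)\sim\phi(B),\qquad A,B\in\cD .
\end{equation}

Let us write $A\equiv B$ if $B\in\{A,A^\perp\}$ or both $A$ and $B$ are scalar. Geh\'er and \v Semrl \cite{GeS} proved that this happens exactly when $A$ and $B$ are coexistent with the same effects. Condition (\ref{pres}) can therefore determine the values of $\phi$ only up to $\equiv$, and the strongest conclusion one can hope for is
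\begin{equation}\label{form}
\phi(A)\equiv UAU^*
\end{equation}
with a fixed unitary or antiunitary operator $U$.

This conclusion is known under additional hypotheses. Moln\'ar \cite{Mol} treated bijections of $E(H)$, $\dim H\ge3$, that preserve both coexistency and the order. Geh\'er and \v Semrl \cite{GeS} obtained (\ref{form}) for all bijections of $E(H)$, $\dim H\ge 2$, satisfying (\ref{pres}). Mori and \v Semrl \cite{MS} showed that in finite dimensions bijectivity can be traded for continuity: a continuous coexistency preserver on $E(H)$ is either $A\mapsto UAU^*$ or $A\mapsto UA^\perp U^*$. These are the closest results known to us. We show that in finite dimensions neither hypothesis is needed, and that the map does not even have to be defined everywhere. Call an effect $A$ \emph{blunt} if at least one of $A$ and $A^\perp$ is invertible.

\begin{theorem}\label{main}
Suppose that $2\le\dim H<\infty$. Let $\cD$ be a dense subset of $E(H)$ and let $\phi:\cD\to E(H)$ be any map satisfying (\ref{pres}). Then there is a unitary or antiunitary operator $U$ on $H$ such that
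$$
\phi(A)\equiv UAU^*
$$
for every blunt $A\in\cD$. If $\cD$ contains all effects with spectrum in $(0,1)$, in particular if $\cD=E(H)$, then this holds for every $A\in\cD$.
\end{theorem}

In terms of matrices, a coexistency preserver defined on all $n\times n$ effects sends scalars to scalars and, after a unitary similarity and possibly the transposition, sends every other effect $A$ to $A$ or $I-A$. The same is true of a preserver defined only on the effects with spectrum in $(0,1)$ and entries in $\mathbb Q+i\mathbb Q$. For everywhere defined maps we obtain the following statement, whose last sentence is the theorem of \cite{MS}.

\begin{corollary}\label{cor}
Let $H,K$ be Hilbert spaces with $2\le\dim K<\infty$ and $\dim K\le\dim H$. A map $\phi:E(H)\to E(K)$ preserves coexistency if and only if there is a unitary or antiunitary operator $U:H\to K$ such that (\ref{form}) holds for all $A\in E(H)$. In particular, no such map exists if $\dim K<\dim H$. A continuous preserver is either $A\mapsto UAU^*$ or $A\mapsto UA^\perp U^*$.
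\end{corollary}

The next proposition marks the limits of these results. Its first part, a variant of \cite[Proposition 1.1]{MS}, applies whenever $\dim K>\dim H$ or the two dimensions are equal and infinite.

\begin{proposition}\label{opt}
Let $\dim H\ge2$.
\begin{itemize}
\item[(a)] For every Hilbert space $L$ and every map $g:E(H)\to E(L)$, the map $A\mapsto A\oplus\frac12g(A)$ from $E(H)$ to $E(H\oplus L)$ preserves coexistency.
\item[(b)] Theorem \ref{main} fails, even for $\cD=E(H)$, if either implication in (\ref{pres}) is dropped.
\item[(c)] The word ``blunt'' cannot be deleted from Theorem \ref{main}.
\end{itemize}
\end{proposition}

The argument of \cite{MS} rests on the invariance of domain theorem, which says nothing about a discontinuous map. We first replace it by counting. A set of effects of dimension $k$ can be cut into about $s^k$ pieces by testing coexistency with $s$ suitable effects, while a semialgebraic set of smaller dimension cannot. Hence a preserver cannot lower dimension. Next we show that an effect is determined, up to $\equiv$, by an arbitrarily small piece of the hypersurface that separates the effects coexistent with it from the others. A category argument turns these two facts into continuity modulo $\perp$. Finally we show that $\phi$ gives rise to a bijective preserver, to which \cite{GeS} applies.

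Several ingredients are borrowed. Testing with rank one effects comes from \cite{GeS} and relies on the strength function of Busch and Gudder \cite{BuG}. The dimension $n^2-2pq$ in Lemma \ref{basic}, and its use together with invariance of domain to recognize projections, come from \cite{MS}. Counting sign patterns of polynomials is a classical device \cite{War}, and the weak form of continuity in Step \ref{crit} goes back to Blumberg \cite{Blu}. An automatic continuity theorem for a different relation, the order, is proved in \cite{MS2}.

Section 2 recalls the known results that we use, verifies Proposition \ref{opt}, and establishes the new lemmas. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3.

\section{Preliminary results}

For $A\in E(H)$ put $A^\sim=\{B\in E(H):A\sim B\}$ and $[0,A]=\{M:0\le M\le A\}$. The following standard facts are collected in \cite[Lemmas 2.1--2.3]{GeS}.

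\begin{lemma}\label{known}
Let $A\in E(H)$.
\begin{itemize}
\item[(a)] $A^\sim=[0,A]+[0,A^\perp]$.
\item[(b)] Commuting effects are coexistent. An effect coexistent with a projection commutes with it. We have $A^\sim=E(H)$ if and only if $A$ is scalar.
\item[(c)] $A_1\oplus A_2\sim B_1\oplus B_2$ if and only if $A_1\sim B_1$ and $A_2\sim B_2$.
\end{itemize}
\end{lemma}

We also use both main results of Geh\'er and \v Semrl \cite[Theorems 1.1 and 1.3]{GeS}.

\begin{lemma}\label{GS}
Let $\dim H\ge2$.
\begin{itemize}
\item[(a)] $A^\sim=B^\sim$ if and only if $A\equiv B$.
\item[(b)] If $\chi:E(H)\to E(H)$ is a bijection preserving coexistency, then there is a unitary or antiunitary $U$ with $\chi(A)\equiv UAU^*$ for all $A\in E(H)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{opt}]
(a) Any two effects of norm at most $1/2$ are coexistent, so Lemma \ref{known}(c) applies.

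(b) A constant map satisfies the forward implication. For the backward one, take orthonormal vectors $e_1,e_2$ and any injection of $E(H)$ into the set of projections onto the lines spanned by $(\cos\theta)e_1+(\sin\theta)e_2$, $0<\theta<\pi/2$. No two of these projections commute, so $\phi(A)\sim\phi(B)$ forces $A=B$.

(c) Let $\cD_0$ be a countable dense set of nonscalar effects. The rank one projections commuting with a given nonscalar effect form a closed nowhere dense subset of the projective space. By Baire's theorem there are rank one projections $P\not\equiv Q$ that commute with no member of $\cD_0$. Define $\phi$ on $\cD_0\cup\{P\}$ as the identity on $\cD_0$, with $\phi(P)=Q$. Then (\ref{pres}) holds. If (\ref{form}) holds on $\cD_0$, then $UAU^*\in\{A,A^\perp\}$ on $\cD_0$, hence on $E(H)$, and so (\ref{form}) fails at $P$.
\end{proof}

From now on $H=\C^n$, $n\ge2$, and $E_n=E(H)$. Let $H_n$ be the real space of hermitian $n\times n$ matrices, with the inner product $\tr(AB)$, and let $d=n^2$ be its dimension. The symbols $\Int$ and $\partial$ refer to $H_n$. Thus $E_n^\circ=\Int E_n$ consists of the effects with spectrum in $(0,1)$. The set
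$$
N=E_n^\circ\setminus\Sca(H)
$$
is open, connected, and dense in $E_n$. By compactness, coexistency is a closed subset of $E_n\times E_n$. We write $A\approx B$ if $(A,B)$ is an interior point of this subset relative to $E_n\times E_n$. Finally, put
$$
S(A)=\partial(A^\sim)\cap E_n^\circ .
$$

\begin{lemma}\label{basic}
Let $A\in E_n$.
\begin{itemize}
\item[(a)] The set $A^\sim$ is compact and convex, depends continuously on $A$ in the Hausdorff metric, and is the closure of $A^\sim\cap N$.
\item[(b)] If $p=\dim\ker A^\perp$ and $q=\dim\ker A$, then $\dim A^\sim=n^2-2pq$. In particular, $\Int A^\sim\ne\emptyset$ if and only if $A$ is blunt.
\item[(c)] If $B\in\Int A^\sim$, then $B_1\in\Int A_1^\sim$ for all effects $A_1,B_1$ close to $A,B$. In particular, $A\approx B$.
\item[(d)] If $A$ is blunt and $B\in E_n^\circ$ commutes with $A$, then $B\in\Int A^\sim$.
\item[(e)] If $A$ is blunt and nonscalar, then $S(A)$ is a nonempty topological manifold of dimension $d-1$ contained in $N$.
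\item[(f)] For open $\cV\subset E_n^\circ$, the set $\{B\in N:S(B)\cap\cV\neq\emptyset\}$ is open.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two assertions follow from Lemma \ref{known}(a) and $[0,A]=A^{1/2}E_nA^{1/2}$. A nonscalar $B\in A^\sim$ can be approached within $A^\sim\cap N$ along the segment from $I/2$. For a scalar $B$, use the segment from an element of $N$ that commutes with $A$.

(b) The interval $[0,A]$ spans the space of hermitian matrices with range in $\ran A$. Hence $\dim A^\sim=(n-q)^2+(n-p)^2-(n-p-q)^2=n^2-2pq$.

(c) Suppose that $A^\sim$ contains the ball of radius $2\varepsilon$ about $B$ and that $A_1^\sim$ is within Hausdorff distance $\varepsilon$ of $A^\sim$. Comparing support functions, we see that $A_1^\sim$ contains the ball of radius $\varepsilon$ about $B$.

(d) We may suppose that $A$ is invertible. Then $B=AB+A^\perp B$, where $AB\in\Int[0,A]$ and $A^\perp B\in[0,A^\perp]$.

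(e) The set $S(A)$ is an open part of the boundary of a convex body, and it contains no scalar by (d). It meets the segment joining $I/2$ to any point of the nonempty set $E_n^\circ\setminus A^\sim$.

(f) A ball in $\cV$ centred on $S(B)$ contains a point of $\Int B^\sim$ and a point outside $B^\sim$. Both properties survive a small change of $B$, and the segment between the two points then meets the new boundary.
\end{proof}

We use the basic theory of semialgebraic sets \cite[Chapter 2]{BCR}. Such a set is a finite disjoint union of smooth semialgebraic manifolds. Its dimension is the largest of their dimensions, and equals the dimension of its Zariski closure. By the Tarski--Seidenberg theorem, coexistency is a semialgebraic relation, and the sets $A^\sim$, $\partial(A^\sim)$ and $S(A)$ are semialgebraic. In the situation of Lemma \ref{basic}(e) it follows that every nonempty open subset of $S(A)$ has a nonempty open subset which is a smooth hypersurface of $H_n$.

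The next two lemmas are the two halves of the counting argument.

\begin{lemma}\label{upper}
Let $Y\subset E_n$ be semialgebraic of dimension $l$. There is a constant $c$ such that, for all $s\ge1$ and $T_1,\dots,T_s\in E_n$, at most $cs^l$ different sets occur among the sets $\{j:A\sim T_j\}$, $A\in Y$.
\end{lemma}

\begin{proof}
Whether $A\sim T$ is decided by the signs of finitely many fixed real polynomials $p_i(A,T)$. So $\{j:A\sim T_j\}$ is determined by the signs at $A$ of $O(s)$ polynomials of bounded degree. By \cite{BPR}, $m$ polynomials of degree at most $\delta$ realize at most $\sum_{j=0}^l\binom mj4^j\delta(2\delta-1)^{d-1}$ sign conditions on an $l$-dimensional algebraic subset of $\mathbb R^d$ defined by polynomials of degree at most $\delta$. Apply this to the Zariski closure of $Y$.
\end{proof}

\begin{lemma}\label{lower}
Let $\cM\subset N$ be a smooth submanifold of dimension $k\ge1$, let $\cX\subset\cM$ be somewhere dense in $\cM$, and let $m\ge2$. Then there are $A_1,\dots,A_{m^k}\in\cX$, nonempty open sets $\cU_1,\dots,\cU_{k(m-1)}\subset N$, and pairwise different sets of indices $J_1,\dots,J_{m^k}$ such that for all $i,j$ and all $T\in\cU_j$,
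$$
A_i\approx T\ \text{ if } j\in J_i,\qquad A_i\not\sim T\ \text{ if } j\notin J_i .
$$
\end{lemma}

\begin{proof}
For $A\in E_n^\circ$ and $x\ne0$ put
$$
f_x(A)=\frac1{x^*A^{-1}x}+\frac1{x^*(A^\perp)^{-1}x}.
$$
Let $\|x\|=1$. Then $txx^*\le A$ if and only if $t\,x^*A^{-1}x\le1$, and every positive summand of $txx^*$ is a multiple of $xx^*$. So $0<f_x(A)\le1$, and Lemma \ref{known}(a) gives, as in \cite[Corollary 2.7]{GeS},
\begin{equation}\label{test}
A\sim txx^*\iff t\le f_x(A),\qquad 0\le t\le1 .
\end{equation}

The functions $f_x$ determine $A\in N$ up to $\perp$. Indeed, suppose that
$$
1/q_1+1/q_2=1/q_3+1/q_4,
$$
where $q_1,\dots,q_4$ are the quadratic forms of the inverses of $A,A^\perp,B,B^\perp$. These forms are positive definite, hence irreducible as real polynomials, and $q_1,q_2$ are not proportional. From $(q_1+q_2)q_3q_4=(q_3+q_4)q_1q_2$ we get $q_3=\alpha q_1$ and $q_4=\beta q_2$, after interchanging $B$ and $B^\perp$ if necessary. The linear independence of $1/q_1$ and $1/q_2$ gives $\alpha=\beta=1$.

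Shrink $\cM$ so that $\cX$ is dense in it. Choose a point of $\cM$ where the differentials of the functions $f_x|_\cM$ span a space of the largest possible dimension $l$, and unit vectors $x_1,\dots,x_l$ giving a basis there. The same vectors give a basis at nearby points. If $l<k$, a common level set of $f_{x_1},\dots,f_{x_l}$ contains a nonconstant smooth curve. Every $f_x$ is constant along this curve, contrary to the previous paragraph. So $l=k$, and $(f_{x_1},\dots,f_{x_k})$ maps an open subset of $\cM$ diffeomorphically onto an open cube in $(0,1)^k$.

Cut this cube into $m^k$ open subcubes by $k(m-1)$ hyperplanes parallel to its faces, and choose a point $A_i\in\cX$ over each subcube. To the hyperplane on which the $r$th coordinate equals $t$, associate the effect $T=tx_rx_r^*$. By (\ref{test}), $A_i\in\Int T^\sim$ or $A_i\notin T^\sim$, according to the side of the hyperplane on which the subcube lies. The relations $A_i\approx T$ and $A_i\not\sim T$ are open in $T$. It remains to intersect small neighbourhoods of these effects $T$ with $N$.
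\end{proof}

Our next aim is to recover $B$ from a small piece of $S(B)$. For $X\ge0$ and $W\in H_n$ let
$$
\tau_X(W)=\max\{\tr(MW):M\in[0,X]\}=\tr\,(X^{1/2}WX^{1/2})_+ ,
$$
where $T=T_+-T_-$ is the decomposition into positive and negative parts. The support function of $B^\sim$ is
$$
h_B(W)=\max\{\tr(AW):A\in B^\sim\}=\tau_B(W)+\tau_{B^\perp}(W).
$$

\begin{lemma}\label{ranktwo}
Let $B,C\in E_n$ be nonscalar and let $y$ be a unit vector. If $h_B(xy^*+yx^*)=h_C(xy^*+yx^*)$ for all $x\in\C^n$, then $B\equiv C$.
\end{lemma}

\begin{proof}
For $X\ge0$ put $w_X=y^*Xy$. If $w_X=0$, then $Xy=0$ and $\tau_X(xy^*+yx^*)=0$. Otherwise put $\hat X=X/w_X$ and
$$
z_X(x)=\re(y^*\hat Xx)+i\big(x^*\hat Xx-|y^*\hat Xx|^2\big)^{1/2}.
$$
The positive part of $ab^*+ba^*$ has trace $\re(b^*a)+(\|a\|^2\|b\|^2-(\im b^*a)^2)^{1/2}$, so
$$
\tau_X(xy^*+yx^*)=\re(y^*Xx)+w_X|z_X(x)| .
$$
For real $s$ we have $z_X(x-sy)=z_X(x)-s$. The hypothesis therefore yields
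\begin{equation}\label{dist}
\sum_{X\in\{B,B^\perp\}}w_X|z_X(x)-s|=\sum_{X\in\{C,C^\perp\}}w_X|z_X(x)-s|,\qquad s\in\mathbb R,
\end{equation}
where terms with $w_X=0$ are omitted.

The restriction of the continuous function $z_X$ to any nonempty open set determines $\hat X$: its real part gives $\hat Xy$, and its imaginary part then gives the quadratic form of $\hat X$. So we can fix $x$ such that different matrices $\hat X$ occurring in (\ref{dist}) give different numbers $z_X(x)$.

The functions $s\mapsto|z-s|$, with $\im z\ge0$, are linearly independent. Indeed, for real $z$ this is the only member of the family that is not differentiable at $z$, and for nonreal $z$ it is the only one whose analytic continuation branches at $z$.

We may suppose that $w_B>0$. Since $B$ is not proportional to $B^\perp$, the coefficient of $|z_B(x)-s|$ on the left of (\ref{dist}) is $w_B$. Since $C$ is not proportional to $C^\perp$, some $X\in\{C,C^\perp\}$ must satisfy $\hat X=\hat B$ and $w_X=w_B$. Thus $X=B$.
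\end{proof}

\begin{lemma}\label{normal}
Let $B\in E_n$, $A\in B^\sim\cap E_n^\circ$ and $0\neq W\in H_n$ satisfy $\tr(AW)=h_B(W)$. Then
\begin{equation}\label{frob}
\rank(BWB)=2\rank(BW)-\rank W,
\end{equation}
and there is $v\in\ran B$ with $v^*Wv=0$ and $Wv\ne0$.
\end{lemma}

\begin{proof}
Write $A=M_1+M_2$ with $M_1\in[0,B]$ and $M_2\in[0,B^\perp]$. Each summand maximizes $M\mapsto\tr(MW)$ on its interval. Let $M_1=B^{1/2}RB^{1/2}$ with $R\in E_n$, and let $T=B^{1/2}WB^{1/2}$. From $\tr(RT)=\tr T_+$ we get $RT_-=0$ and $(I-R)T_+=0$. Hence
$$
M_1WM_1\ge0,\qquad (B-M_1)W(B-M_1)\le0,\qquad (B-M_1)WM_1=0 .
$$
The same holds with $M_2,B^\perp$ in place of $M_1,B$.

The matrix $W$ induces a nondegenerate hermitian form on $V=\C^n/\ker W$, say of signature $(r_+,r_-)$. Let $L_+$ and $L_-$ be the images in $V$ of $\ran M_1$ and $\ran(B-M_1)$. The form is nonnegative on $L_+$ and on the image of $\ran M_2$, so both have dimension at most $r_+$. These two subspaces span $V$ because $A$ is invertible. Thus $r_-\le\dim L_+\le r_+$. In the same way, the invertibility of $A^\perp=(B-M_1)+(B^\perp-M_2)$ gives $r_+\le\dim L_-\le r_-$. So $r_+$, $r_-$, $\dim L_+$ and $\dim L_-$ have a common value $r\ge1$.

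It follows that $L_+$ and $L_-$ are each other's annihilators with respect to the form. The image of $\ran B$ in $V$ is $L=L_++L_-$, and its annihilator $L_+\cap L_-$ lies in $L$. So the restriction of the form to $L$ has a radical of dimension $2r-\dim L$, and has rank $2\dim L-2r$. This is (\ref{frob}).

Finally, the form takes a nonnegative value and a nonpositive value on the connected set $L\setminus\{0\}$. It therefore vanishes at some point of this set, which gives $v$.
\end{proof}

\begin{lemma}\label{rigid}
If $B,C\in E_n$ and $\dim(S(B)\cap S(C))\ge d-1$, then $C\in\{B,B^\perp\}$.
\end{lemma}

\begin{proof}
Both effects are nonscalar, and they are blunt by Lemma \ref{basic}(b). Passing to orthocomplements, we may suppose that $B^\perp$ and $C^\perp$ are invertible. Consider the complex unital algebra
$$
\cA=\{g\in M_n(\C):g(\ker B)\subset\ker B\}.
$$
If $g\in\cA$ is invertible, then $B^{1/2}g$ and $B^{1/2}$ have the same kernel, so $B^{1/2}g=g_1B^{1/2}$ with $g_1$ invertible. For fixed $W\in H_n$, the rank of $B^{1/2}gWg^*B^{1/2}$ is therefore independent of such $g$. The same is true with $B^\perp$ in place of $B$. By the Riesz formula for spectral projections, $\tr T_+$ is real analytic along every real analytic family of hermitian matrices $T$ of constant rank. Hence
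\begin{equation}\label{anal}
g\mapsto h_B(gWg^*)\ \text{ is real analytic on the invertible elements of }\cA .
\end{equation}

Choose a smooth hypersurface $\Sigma\subset S(B)\cap S(C)$. A hyperplane supporting $B^\sim$ or $C^\sim$ at $A\in\Sigma$ must be the tangent hyperplane of $\Sigma$, and $I/2$ is interior to both bodies. So the two bodies have the same outer unit normal $\nu(A)$, which depends smoothly on $A$.

Shrink $\Sigma$ so that $d\nu$ has constant rank. The map $d\nu_A$ is a self-adjoint operator on the tangent space of $\Sigma$ at $A$. Hence the differential of $(A,t)\mapsto t\nu(A)$, $t>0$, has as its range the orthogonal complement of $\ker d\nu_A$ in $H_n$. By the constant rank theorem, this map sends a small open set onto a submanifold $\cW\subset H_n$ whose tangent space at $t\nu(A)$ is that complement. Moreover, $\ker d\nu_A$ is the tangent space at $A$ of the fibre of $\nu$ through $A$. Every $W\in\cW$ is an outer normal of both bodies at a common point of $E_n^\circ$. So $h_B(W)=h_C(W)$, and Lemma \ref{normal} applies to $W$ for both $B$ and $C$.

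Let $W=t\nu(A)\in\cW$ and $X\in\cA$, and put $W_s=e^{sX}We^{sX^*}$. For each $A_1$ in the fibre of $\nu$ through $A$ we have $\tr(A_1W_s)\le h_B(W_s)$, with equality at $s=0$. By (\ref{anal}) we may differentiate:
$$
\tr\big(A_1(XW+WX^*)\big)=\frac{d}{ds}h_B(W_s)\Big|_{s=0}.
$$
The right side does not depend on $A_1$, so $XW+WX^*$ is orthogonal to $\ker d\nu_A$. Thus the vector fields $W\mapsto XW+WX^*$, $X\in\cA$, are tangent to $\cW$. Fix $W_0\in\cW$ and write $W_g=gW_0g^*$. Integrating these fields for small $X$, we obtain
$$
W_g\in\cW\quad\text{for all }g\in\cA\text{ close to }I .
$$

We now extend the equality $h_B(W_g)=h_C(W_g)$ to all of $\cA$. Let $\rho$ be the maximum of $\rank(CgW_0)$ over $\cA$, and let $\cA_0$ be the set of invertible $g\in\cA$ attaining it. This is the complement of a proper complex algebraic subset of $\cA$, so it is open, dense and connected. By (\ref{frob}) for $C$,
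$$
\rank(CW_gC)\le2\rho-\rank W_0
$$
for $g$ close to $I$. This inequality expresses the vanishing of some real polynomials in $g$, so it holds throughout $\cA$. On $\cA_0$ the reverse inequality follows from the Frobenius rank inequality
$$
\rank(CW_g)+\rank(W_gC)\le\rank W_g+\rank(CW_gC).
$$
Hence $C^{1/2}W_gC^{1/2}$ has constant rank on $\cA_0$. As $C^\perp$ is invertible, $h_C(W_g)$ is real analytic on $\cA_0$. By (\ref{anal}) and the identity theorem, $h_B(W_g)=h_C(W_g)$ on $\cA_0$, and by continuity on $\cA$.

By Lemma \ref{normal} there is $v\in\ran B$ with $v^*W_0v=0$ and $W_0v\ne0$. Choose $w$ with $v^*W_0w=1$. Adding a real multiple of $v$ to $w$, we can arrange that $w^*W_0w=0$. Let $y$ be a unit vector, chosen in $\ker B$ if $B$ is singular. For every $x\in\C^n$, the matrix $g=xv^*+yw^*$ belongs to $\cA$, and $W_g=xy^*+yx^*$. Lemma \ref{ranktwo} completes the proof.
\end{proof}

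As a consequence, few of the hypersurfaces $S(A)$ can have an open piece inside a given meagre set.

\begin{lemma}\label{baire}
Let $F\subset N$ be meagre and let $B\in N$. The set of all $A\in S(B)$ for which $S(A)\setminus F$ is dense in $S(A)$ is dense in $S(B)$.
\end{lemma}

\begin{proof}
Cover $F$ by closed nowhere dense sets $F_1,F_2,\ldots\subset H_n$, let $\cV_1,\cV_2,\dots$ be a base of open sets for $E_n^\circ$, and put
$$
\cX_{jk}=\{A\in N:\emptyset\ne S(A)\cap\cV_j\subset F_k\}.
$$
If $S(A)\setminus F$ is not dense in $S(A)$, then $A$ lies in some $\cX_{jk}$ by Baire's theorem in $S(A)$. By Baire's theorem in $S(B)$, it suffices to show that each $\cX_{jk}\cap S(B)$ is nowhere dense in $S(B)$.

Suppose not. By Lemma \ref{basic}(f), $\cX_{jk}$ is a difference of two open sets, so it contains a nonempty open subset of $S(B)$. It therefore contains a path $A_s$, $0\le s\le1$, with $A_0\not\equiv A_1$. By Lemma \ref{rigid}, $A_0^\sim\cap\cV_j\neq A_1^\sim\cap\cV_j$. A convex body is the closure of its interior. So, after reversing the path if necessary, the open set $(\cV_j\cap\Int A_0^\sim)\setminus A_1^\sim$ is nonempty.

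Let $T$ belong to this set. The sets $\{s:T\in\Int A_s^\sim\}$ and $\{s:T\notin A_s^\sim\}$ are nonempty, disjoint and open in $[0,1]$. Hence $T\in S(A_s)$ for some $s$, and so $T\in F_k$. Thus $F_k$ has an interior point, a contradiction.
\end{proof}

\section{Proof of the main result}

Let $\phi:\cD\to E_n$ be as in Theorem \ref{main}. The set $\cD_0=\cD\cap N$ is dense in $E_n$. Let $\Gamma\subset E_n\times E_n$ be the closure of
$$
\bigcup_{A\in\cD_0}\{A,A^\perp\}\times\{\phi(A),\phi(A)^\perp\}.
$$
We regard $\Gamma$ as a multivalued map. Thus $\Gamma(A)=\{A':(A,A')\in\Gamma\}$, the set $\Gamma(\cX)$ is the union of the $\Gamma(A)$ with $A\in\cX$, and $\Gamma^{-1}(Y)=\{A:\Gamma(A)\cap Y\ne\emptyset\}$. For each $A\in E_n$, the set $\Gamma(A)=\Gamma(A^\perp)$ is nonempty and invariant under $\perp$. Passing to the limit in (\ref{pres}), we get for $(A,A'),(B,B')\in\Gamma$ that
\begin{equation}\label{weak}
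A\approx B\Rightarrow A'\sim B',\qquad A'\approx B'\Rightarrow A\sim B .
\end{equation}

Call $A$ \emph{regular} if $\Gamma(A)=\{A',(A')^\perp\}$ for some $A'$. In that case the compactness of $\Gamma$ shows that, for every neighbourhood $\cV$ of $A'$,
\begin{equation}\label{usc}
\Gamma(T)\subset\cV\cup\cV^\perp\ \text{ and }\ \Gamma(T)\cap\cV\neq\emptyset\quad\text{for all effects $T$ near $A$,}
\end{equation}
where $\cV^\perp=I-\cV$. We will show, in several steps, that $\Gamma$ defines a bijective coexistency preserver.

\begin{step}\label{dim}
Let $\cM\subset N$ be a smooth submanifold and let $Y\subset E_n$ be a nonempty semialgebraic set with $\dim Y<\dim\cM$. Then $\Gamma^{-1}(Y)\cap\cM$ is nowhere dense in $\cM$.
\end{step}

\begin{proof}
We first show that $\cX=\{A\in\cD_0:\phi(A)\in Y\}$ is nowhere dense in $N$ whenever $\dim Y<d$. Otherwise apply Lemma \ref{lower} to $\cX\subset N$ and choose $T_j\in\cU_j\cap\cD_0$. By (\ref{pres}), $\{j:\phi(A_i)\sim\phi(T_j)\}=J_i$. Lemma \ref{upper} gives $m^d\le c(dm)^{d-1}$, which is false for large $m$.

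Now let $k=\dim\cM$ and suppose that $\Gamma^{-1}(Y)\cap\cM$ is somewhere dense in $\cM$. Apply Lemma \ref{lower} to this set and choose $A_i'\in\Gamma(A_i)\cap Y$. The union $Y_1$ of the boundaries of the sets $(A_i')^\sim$ is semialgebraic of dimension less than $d$. By the first paragraph there are $T_j\in\cU_j\cap\cD_0$ with $\phi(T_j)\notin Y_1$.

If $j\in J_i$, then $A_i'\sim\phi(T_j)$ by (\ref{weak}). Conversely, if $A_i'\sim\phi(T_j)$, then $\phi(T_j)$ is an interior point of $(A_i')^\sim$. By Lemma \ref{basic}(c) and (\ref{weak}) we get $A_i\sim T_j$, that is, $j\in J_i$. So Lemma \ref{upper} gives $m^k\le c(km)^{k-1}$, with $c$ depending only on $Y$. This is again false for large $m$.
\end{proof}

\begin{step}\label{inj}
If $\Gamma(B)$ contains a scalar, then $B$ is scalar. If $A,B\in N$ and $\Gamma(A)\cap\Gamma(B)\ne\emptyset$, then $A\equiv B$.
\end{step}

\begin{proof}
Let $C\in\Gamma(B)$. By (\ref{weak}), $\Gamma(T)\cap\Int C^\sim=\emptyset$ whenever $T\notin B^\sim$. If $C$ is scalar, this places the open set $N\setminus B^\sim$ inside $\Gamma^{-1}(\partial E_n)$. By Step \ref{dim} that open set is empty, so $B$ is scalar.

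If $C\in\Gamma(A)\cap\Gamma(B)$, then (\ref{weak}) likewise places the open set $(\Int A^\sim)\setminus B^\sim$ inside $\Gamma^{-1}(\partial(C^\sim))$, so it is empty. For $A,B\in N$ this gives $A^\sim\subset B^\sim$. By symmetry and Lemma \ref{GS}(a), $A\equiv B$.
\end{proof}

Put $Z=N\cap\Gamma^{-1}(\partial E_n)$. This set is closed in $N$, and it is nowhere dense by Step \ref{dim}. Let $G$ be the set of all $A\in N$ for which some $A'\in\Gamma(A)$ has the following property: for every neighbourhood $\cV$ of $A'$, the set $\Gamma^{-1}(\cV)$ is dense in a neighbourhood of $A$.

By (\ref{usc}), every regular point of $N$ belongs to $G$. Moreover, $N\setminus G$ is meagre. Indeed, it is covered by the nowhere dense sets $\Gamma^{-1}(\cV)\setminus\Int\overline{\Gamma^{-1}(\cV)}$, where $\cV$ runs through a countable base of $H_n$.

\begin{step}\label{crit}
If $B\in N$ and $S(B)\cap(G\setminus Z)$ is somewhere dense in $S(B)$, then $B$ is regular.
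\end{step}

\begin{proof}
Let $B',B''\in\Gamma(B)$ and $A\in S(B)\cap(G\setminus Z)$. Take $A'$ as in the definition of $G$. Since $A\notin Z$, we have $A'\in E_n^\circ$. The point $A$ lies in the closure of each of the open sets $\Int B^\sim$ and $N\setminus B^\sim$. So for every neighbourhood $\cV$ of $A'$, the set $\Gamma^{-1}(\cV)$ meets both of them. By (\ref{weak}), $\cV$ meets both $(B')^\sim$ and the complement of its interior. Hence $A'\in S(B')$, and similarly $A'\in S(B'')$.

Put $Y=S(B')\cap S(B'')$. We have shown that $\Gamma^{-1}(Y)$ is dense in a nonempty open part of $S(B)$, which we may take to be a smooth hypersurface. By Step \ref{dim}, $\dim Y\ge d-1$. Lemma \ref{rigid} gives $B''\in\{B',(B')^\perp\}$.
\end{proof}

By a \emph{branch} we mean a homeomorphism $\psi$ of an open set $\cU\subset N$ onto an open subset of $N$ such that $\Gamma(T)=\{\psi(T),\psi(T)^\perp\}$ for all $T\in\cU$.

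\begin{step}\label{branch}
For every $B\in N$ and $B'\in\Gamma(B)$ there is a branch $\psi$ with $\psi(B)=B'$.
\end{step}

\begin{proof}
Let $O=\{B\in N:S(B)\not\subset Z\}$. This set is open by Lemma \ref{basic}(f). Apply Lemma \ref{baire} with $F=(N\setminus G)\cup Z$. Together with Step \ref{crit}, it shows that
\begin{equation}\label{dense}
\text{for every $B\in N$, the regular points of $O\cap S(B)$ are dense in $S(B)$.}
\end{equation}
In particular, $G\cap S(B)$ is dense in $S(B)$. If $B\in O$, then $S(B)\setminus Z$ is a nonempty open subset of $S(B)$, so $B$ is regular by Step \ref{crit}.

Let $B\in O$ and $B'\in\Gamma(B)$. By Step \ref{inj}, $B'\neq I/2$, so $B'$ has an open neighbourhood $\cV$ with $\cV\cap\cV^\perp=\emptyset$. Choose an open neighbourhood $\cU\subset O$ of $B$ on which (\ref{usc}) holds and for which $\cU\cap\cU^\perp=\emptyset$. For $T\in\cU$, the set $\Gamma(T)\cap\cV$ has exactly one element $\psi(T)$. The map $\psi$ is continuous by (\ref{usc}) and injective by Step \ref{inj}. By invariance of domain it is a homeomorphism onto an open subset of $H_n$. This subset lies in $E_n$, hence in $E_n^\circ$, and by Step \ref{inj} in $N$. So $\psi$ is a branch.

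It follows that $O\cap Z=\emptyset$. By (\ref{dense}), $S(B)$ meets $O$ for every $B\in N$. Therefore $S(B)\not\subset Z$, and $O=N$.
\end{proof}

\begin{step}\label{exact}
For every $(B,B')\in\Gamma$ and every branch $\psi$ with domain $\cU$,
\begin{equation}\label{ex}
\psi(B^\sim\cap\cU)=(B')^\sim\cap\psi(\cU).
\end{equation}
Consequently $\dim(B')^\sim=\dim B^\sim$, and any two effects $B_1,B_2$ with $\Gamma(B_1)\cap\Gamma(B_2)\ne\emptyset$ satisfy $B_1\equiv B_2$.
\end{step}

\begin{proof}
First let $B\in N$, so that $B'\in N$. By (\ref{weak}), $\psi$ sends interior points of $B^\sim$ into $(B')^\sim$, and $\psi^{-1}$ sends interior points of $(B')^\sim$ into $B^\sim$. Each of these bodies is the closure of its interior, so (\ref{ex}) follows.

In general, $(B,B')$ is a limit of pairs $(B_k,B_k')\in\Gamma$ with $B_k\in N$. If $A\in B^\sim\cap\cU$, then by Lemma \ref{basic}(a) there are $A_k\in B_k^\sim$ converging to $A$. For large $k$ we have $\psi(A_k)\sim B_k'$, and so $\psi(A)\sim B'$. The same argument for $\psi^{-1}$ gives the opposite inclusion.

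Choose $\cU$ so that it meets $B^\sim$. Then the convex sets $B^\sim$ and $(B')^\sim$ have homeomorphic nonempty relatively open subsets, so their dimensions agree. Finally, if $\Gamma(B_1)$ meets $\Gamma(B_2)$, then (\ref{ex}) and Step \ref{branch} give $B_1^\sim\cap N=B_2^\sim\cap N$. Now apply Lemmas \ref{basic}(a) and \ref{GS}(a).
\end{proof}

Let $\cP$ be the set of projections of rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. The space $\cP/{\perp}$ of pairs $\{P,P^\perp\}$ is a compact connected manifold without boundary.

\begin{step}\label{proj}
All blunt nonscalar effects and all members of $\cP$ are regular, and $\Gamma$ induces a bijection of $\cP/{\perp}$ onto itself.
\end{step}

\begin{proof}
Let $B$ be blunt and nonscalar, and let $B',B''\in\Gamma(B)$. Take a branch $\psi$ whose domain $\cU$ meets $S(B)$. By (\ref{ex}), both $S(B')$ and $S(B'')$ contain the $(d-1)$-dimensional manifold $\psi(S(B)\cap\cU)$. So $B$ is regular by Lemma \ref{rigid}.

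By Lemma \ref{basic}(b), $\cP$ is exactly the set of effects $B$ for which $\dim B^\sim$ is minimal. Thus $\Gamma(\cP)\subset\cP$. Let $P\in\cP$ and $Q_1,Q_2\in\Gamma(P)$. By (\ref{ex}), the convex sets $Q_1^\sim$ and $Q_2^\sim$ have the same nonempty intersection with some open set, so they have the same affine hull. This means that $Q_1$ and $Q_2$ have the same commutant, whence $Q_2\in\{Q_1,Q_1^\perp\}$.

So $\Gamma$ induces a map of $\cP/{\perp}$ into itself. It is continuous by (\ref{usc}) and injective by Step \ref{exact}. Its image is compact, and open by invariance of domain. Hence it is surjective.
\end{proof}

\begin{step}\label{onto}
We have $\Gamma^{-1}(N)=N$, $\Gamma(N)=N$ and $\Gamma(E_n)=E_n$.
\end{step}

\begin{proof}
Let $(B,C)\in\Gamma$ with $C\in N$. We claim that $B\in N$.

Suppose that $B$ is scalar. Then $\Gamma(N)\subset C^\sim$ by (\ref{ex}). The closure of $\Gamma(N)$ is $\Gamma(E_n)$, which contains $\cP$. So $C$ commutes with every member of $\cP$ and is scalar, a contradiction.

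Suppose next that $B$ is nonscalar and $B\notin N$. Replacing $B$ by $B^\perp$ if necessary, we may assume that $B$ is singular. Choose $(B_k,C_k)\in\Gamma$ converging to $(B,C)$, with $B_k\in N$. By Step \ref{branch} we can perturb these pairs so that each $C_k$ has $n$ distinct eigenvalues. Let $\beta_k$ be an orthonormal eigenbasis of $B_k$. After passing to a subsequence and renumbering the vectors, the bases $\beta_k$ converge to an eigenbasis $e_1,\dots,e_n$ of $B$ with
$$
Be_1=be_1,\quad b>0,\qquad Be_2=0 .
$$

If $P\in\cP$ is diagonal in $\beta_k$, then $P\sim B_k$, so by (\ref{ex}) the two members of $\Gamma(P)$ commute with $C_k$. There are finitely many members of $\cP$ diagonal in $\beta_k$, and exactly as many that commute with $C_k$. By Step \ref{proj}, every member of $\cP$ commuting with $C_k$ therefore arises in this way.

Now let $A\in N$ be diagonal in $\beta_k$, and let $A'\in\Gamma(A)$. By (\ref{ex}), $A'$ commutes with all members of $\cP$ that commute with $C_k$. These projections generate the algebra of matrices diagonal in an eigenbasis of $C_k$. Hence $A'$ commutes with $C_k$.

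Fix $t$ with $1-b<t<1$, and put $T=te_1e_1^*$. Choose $A_k\in N$, diagonal in $\beta_k$, with $A_k\to T$, and choose $A_k'\in\Gamma(A_k)$. A limit point $T'$ of the $A_k'$ belongs to $\Gamma(T)$ and commutes with $C$. Since $T$ is blunt, so is $T'$, by Step \ref{exact}. Parts (c) and (d) of Lemma \ref{basic} give $T'\approx C$.

The effect $T$ is regular by Step \ref{proj}. By (\ref{usc}), every effect $T_1$ near $T$ thus has some $T_1'\in\Gamma(T_1)$ with $T_1'\approx C$, and so $T_1\sim B$ by (\ref{weak}). Take $T_1=txx^*$, where $x=(\cos\theta)e_1+(\sin\theta)e_2$ and $\theta>0$ is small. As $Be_2=0$, no positive multiple of $xx^*$ lies below $B$. Hence $T_1\le B^\perp$ by Lemma \ref{known}(a). Letting $\theta\to0$, we get $t\le1-b$. This contradiction proves the claim.

By Step \ref{branch}, $\Gamma(N)$ is a nonempty open subset of $N$. By the claim, $\Gamma^{-1}(N)=N$ and $\Gamma(N)=\Gamma(E_n)\cap N$, which is closed in $N$. Since $N$ is connected, $\Gamma(N)=N$. The compact set $\Gamma(E_n)$ is then all of $E_n$.
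\end{proof}

\begin{step}\label{standard}
There is a unitary or antiunitary $U$ such that $A'\equiv UAU^*$ for all $(A,A')\in\Gamma$.
\end{step}

\begin{proof}
By Steps \ref{branch}, \ref{exact} and \ref{onto}, every $(B,B')\in\Gamma$ satisfies
\begin{equation}\label{glob}
(B')^\sim\cap N=\Gamma(B^\sim\cap N),\qquad B^\sim\cap N=\Gamma^{-1}((B')^\sim\cap N).
\end{equation}
By Lemmas \ref{basic}(a) and \ref{GS}(a), the $\equiv$-classes of $B$ and $B'$ thus determine each other. As $\Gamma(E_n)=E_n$, the relation $\Gamma$ induces a permutation of the classes. It fixes $\Sca(H)$ by Step \ref{inj}, and every other class has two elements. So there is a bijection $\chi$ of $E_n$ with $\chi(B)\equiv B'$ for all $(B,B')\in\Gamma$.

Let $(A,A'),(B,B')\in\Gamma$ with $A\sim B$. Choose $A_k\in B^\sim\cap N$ converging to $A$, and $A_k'\in\Gamma(A_k)$. By (\ref{glob}), $A_k'\sim B'$. A limit point $A''$ of the $A_k'$ lies in $\Gamma(A)$ and is coexistent with $B'$. Since $A''\equiv A'$, we get $A'\sim B'$. The converse follows by interchanging the two coordinates of $\Gamma$. Thus $\chi$ preserves coexistency, and Lemma \ref{GS}(b) applies.
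\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Replace $\phi$ by $A\mapsto U^*\phi(A)U$. By Step \ref{standard} we then have $\phi(A)\equiv A$ for all $A\in\cD_0$. For any $B\in\cD$, condition (\ref{pres}) gives
$$
B^\sim\cap\cD_0=\phi(B)^\sim\cap\cD_0 .
$$
If $B$ is blunt, the left side is dense in the convex body $B^\sim$, so $B^\sim\subset\phi(B)^\sim$. Then $\phi(B)^\sim$ is a convex body too, and the opposite inclusion follows in the same way. If $\cD\supset E_n^\circ$, then $\cD_0=N$, and Lemma \ref{basic}(a) gives $B^\sim=\phi(B)^\sim$ for every $B\in\cD$. In both cases $\phi(B)\equiv B$ by Lemma \ref{GS}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $H$ is again an arbitrary Hilbert space. Maps of the form (\ref{form}) preserve coexistency by Lemma \ref{GS}(a).

Conversely, let $\phi$ preserve coexistency, and choose a subspace $H_0\subset H$ with $\dim H_0=\dim K$. By Lemma \ref{known}(c), Theorem \ref{main} applies to the map $A\mapsto\phi(A\oplus0)$ on $E(H_0)$. So for every $B\in E(H)$ there is $A\in E(H_0)$ with $\phi(B)\equiv\phi(A\oplus0)$. Then $B^\sim=(A\oplus0)^\sim$, so $B\equiv A\oplus0$, and $B$ leaves $H_0$ invariant. Since $B$ was arbitrary, $H_0=H$, and (\ref{form}) holds.

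If $\phi$ is continuous, the conditions $\phi(A)=UAU^*$ and $\phi(A)=UA^\perp U^*$ split the connected set $N$ into two disjoint relatively closed parts. One of the two conditions therefore holds on all of $N$, and by density on $E(H)$.
\end{proof}

\end{document}
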